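\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\nfr}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
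\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title[Secant varieties of Hilbert schemes of points]{Identifiability and singularities of secant varieties of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14N07, 14M15}
\keywords{Hilbert scheme of points, secant variety, identifiability, Hilbert--Chow morphism}

\begin{document}

\begin{abstract}
We determine the non-identifiable locus of $\Sec(X^{[d]})$ under the Grothendieck--Pl\"ucker embedding, for every $d$ and every projective variety $X$ with a $(d+2)$-very ample line bundle.
We show that it equals the singular locus whenever $X$ and $X^{[d]}$ are smooth.
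In particular, $4$-very ampleness already implies that $\Sec(X^{[2]})$ is singular exactly along $X^{[2]}$.
We also prove identifiability and smoothness theorems for the $k$-th secant variety of $X^{[d]}$ under $(d+2k-2)$-very ampleness.
The bounds for identifiability are sharp for all $d$ and $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H\subset\PP^N$ be a complex projective scheme.
Its \emph{$k$-th secant variety} $\sigma_k(H)$ is obtained by taking the spans of all sets of $k$ points of $H$ and closing up their union. We write $\Sec(H)=\sigma_2(H)$.
A point of $\Sec(H)$ is \emph{identifiable} if exactly one length $2$ subscheme of $H$ spans a line through it.

Identifiability and smoothness are well understood when $H$ is smooth and highly very ample.
Following work of Vermeire \cite{Ver}, Ullery \cite{Ull} and Ein, Niu and Park \cite{ENP}, Choi, Lacini, Park and Sheridan \cite[Theorem~D]{CLPS} proved that for a $(2k-1)$-very ample embedding, $\sigma_k(H)$ is isomorphic to the secant bundle away from the spans of shorter subschemes.
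Varieties containing lines are never $2$-very ample, and need other methods.
For Grassmannians, Galgano and Staffolani \cite{GS} found the non-identifiable locus and the singular locus of the secant variety by classifying orbits.

The Hilbert scheme $X^{[d]}$ of $d$ points on a projective variety $X$ usually contains lines and has few automorphisms.
Let $\Lcal$ be a $d$-very ample line bundle on $X$ and put $V=H^0(X,\Lcal)^\vee$.
By Catanese and G\"ottsche \cite{CG}, sending a subscheme to its span defines the \emph{Grothendieck--Pl\"ucker embedding}
\[
 X^{[d]}\hookrightarrow \Gr(d,V)\subset\PP:=\Pbf(\ext^dV).
\]
Yoon and Seo \cite[Theorem~1.1]{YS} showed that if $X$ is smooth and $\Lcal$ is $4$-very ample, then all points of $\Sec(X^{[2]})\setminus X^{[2]}$ are identifiable. Their argument also covers $X^{[d]}$ for a curve $X$.
Using syzygies, they proved that $\Sec(X^{[2]})\setminus X^{[2]}$ is smooth if $\Lcal$ is sufficiently positive, with no effective bound \cite[Corollary~1.3]{YS}.
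They also observed that identifiability fails for $d=3$, and asked for the identifiable locus in that case \cite[Example~3.10 and Question~6.1]{YS}.

We treat all $d$, all $X$ and all higher secant varieties.
The answers are given in terms of the Hilbert--Chow morphism $\rho:X^{[d]}\to X^{(d)}$.
Call a finite subscheme $\xi\subset X^{[d]}$ \emph{horizontal} if $\rho|_\xi$ is a closed embedding, and \emph{vertical} if $\xi$ lies in a scheme-theoretic fiber of $\rho$.
A subscheme $\xi$ of length $2$ is of exactly one of these two kinds.
It determines subschemes $Y\subset W$ of $X$, as follows.
\begin{itemize}
 \item If $\xi=\{[Z_1],[Z_2]\}$, then $\Ical_Y=\Ical_{Z_1}+\Ical_{Z_2}$ and $\Ical_W=\Ical_{Z_1}\cap\Ical_{Z_2}$.
 \item If $\xi$ is given by a tangent vector $t:\Ical_Z\to\Ocal_Z$, then $\Ical_Y/\Ical_Z=\im t$ and $\Ical_W=\ker t$.
\end{itemize}
Their lengths are $d-r$ and $d+r$ for an integer $r\geq1$, the \emph{rank} of $\xi$.
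For reduced $\xi$ the rank is the Hamming distance of the two points.
Our first theorem covers the smooth Hilbert schemes.

\begin{thm}\label{thm:smooth}
Let $X$ be a smooth projective variety of dimension $n$, let $d\geq2$, and assume that $n\leq2$ or $d\leq3$.
If $\Lcal$ is $(d+2)$-very ample, then the non-identifiable locus and the singular locus of $\Sec(X^{[d]})$ are both equal to
\[
 X^{[d]}\ \cup\ \bigcup_\xi\,\langle\xi\rangle,
\]
where $\xi$ runs over the vertical length $2$ subschemes of rank $2$.
There are no such $\xi$ if $d=2$ or $n=1$.
If $d=3$, they all lie in the punctual fibers $\rho^{-1}(3p)$.
\end{thm}

For $d=2$, this replaces ``sufficiently positive'' by ``$4$-very ample'' in \cite[Corollary~1.3]{YS}.
For $d=3$, it answers \cite[Question~6.1]{YS}.
Identifiability can in fact be decided with no smoothness assumption.
For $\xi$ of length $2$, let $\delta(\xi)$ be the colength of the ideal $(\Ical_W:\Ical_Y)$.

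\begin{thm}\label{thm:fibers}
Let $X$ be any projective variety, let $d\geq1$, and let $\Lcal$ be $(d+2)$-very ample.
Let $\xi\subset X^{[d]}$ have length $2$, and let $P\in\langle\xi\rangle\setminus X^{[d]}$.
Denote by $F_P$ the scheme of length $2$ subschemes of $X^{[d]}$ whose span contains $P$.
\begin{enumerate}
 \item If $\xi$ is vertical of rank $2$, then $\delta(\xi)$ is $1$, $2$, $3$ or $4$, and $F_P$ is $\PP^4$, $\PP^2$, $\PP^1$ or a reduced point, respectively.
 \item In all other cases $F_P$ is a reduced point.
\end{enumerate}
\end{thm}

We turn to higher secant varieties.
Let $\Hcal_k\subset\Hilb^k(X^{[d]})$ be the closure of the set of reduced subschemes, with its reduced structure.

\begin{thm}\label{thm:higher}
Let $X$ be any projective variety, let $d\geq 1$ and $k\geq2$, and let $\Lcal$ be $(d+2k-2)$-very ample.
Let $\xi\subset X^{[d]}$ be horizontal of length $k$, and let $P\in\langle\xi\rangle$ lie in the span of no proper subscheme of $\xi$.
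\begin{enumerate}
 \item The only subscheme of $X^{[d]}$ of length at most $k$ whose span contains $P$ is $\xi$.
 \item If $\xi\in\Hcal_k$, then the projection from the secant $\PP^{k-1}$-bundle over a neighborhood of $\xi$ in $\Hcal_k$ to $\sigma_k(X^{[d]})$ is a local isomorphism at $(\xi,P)$.
 In particular, $\sigma_k(X^{[d]})$ is smooth at $P$ if $\xi$ consists of $k$ smooth points of $X^{[d]}$.
\end{enumerate}
\end{thm}

For $d=1$ and $X$ smooth, this is the theorem of \cite{CLPS} recalled above.
For a set of $k$ points that is not horizontal, Proposition~\ref{prop:split} reduces the uniqueness question to the individual fibers of $\rho$.
For $d=2$ nothing is left over:

\begin{cor}\label{cor:two}
Let $X$ be smooth, let $k\geq2$, and let $\Lcal$ be $2k$-very ample.
Suppose that $P$ lies in the span of $k$ points of $X^{[2]}$, and not of fewer.
Then these $k$ points are unique, and $\sigma_k(X^{[2]})$ is smooth at $P$.
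\end{cor}

All of these results rest on the fact that short linear relations on $X^{[d]}$ do not depend on $\Lcal$.
Its simplest form is a higher order version of the Catanese--G\"ottsche theorem, which is the case $m=2$.

\begin{thm}\label{thm:relations}
Let $X$ be any projective variety, let $m\geq2$, and let $\xi\subset X^{[d]}$ be a subscheme of length $m$.
Then $\dim\langle\xi\rangle$ is the same for all $(d+m-2)$-very ample line bundles $\Lcal$.
It equals $m-1$ if $\xi$ is horizontal.
\end{thm}

For reduced $\xi$, this can also be deduced from the bound of Bastianelli and Picoco \cite{BP} on Cayley--Bacharach sets in Grassmannians.
A related statement, for a different line bundle on symmetric products of curves, is proved by Niu and Wei \cite{NW}.
To study singularities we need nonreduced schemes and limits of spans as well.

The difficulty in the proof is that a length $m$ subscheme of $X^{[d]}$ can involve a subscheme $W\subset X$ of length $dm$, far more than $\Lcal$ separates.
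We let the unit group of $\Ocal_W$ act, and use the Borel fixed point theorem to remove one point of $W$ at a time.
This adapts the border substitution method of Landsberg and Micha\l ek \cite{LM1} and Bl\"aser and Lysikov \cite{BL}, in the Borel-fixed form of \cite{LM2}.
Once the relations are independent of $\Lcal$, functions on $X^{(d)}$ act on them, and this action recovers a horizontal $\xi$ from $P$.
The vertical case of rank $2$ becomes a computation with $4\times4$ matrices.
No syzygies are used, and we do not address the result of \cite{YS} on property $(N_p)$.

Section~\ref{sec:prelim} sets up the linear algebra of $X^{[d]}$ and of the Grassmannian.
Section~\ref{sec:relations} proves Theorem~\ref{thm:relations} and shows that the bounds are sharp.
Identifiability is treated in Section~\ref{sec:ident}, and singularities in Section~\ref{sec:appl}.
Section~\ref{sec:questions} lists what remains open.

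\begin{notation}
We work over $\CC$, and varieties are integral of positive dimension.
For a vector space $E$, we write $\Pbf(E)$ for the space of lines and $\Gr(d,E)$ for the space of $d$-dimensional subspaces.
A line bundle is \emph{$q$-very ample} if its sections surject onto its restriction to each subscheme of length at most $q+1$.
A \emph{finite algebra} is a commutative $\CC$-algebra of finite dimension.
The letter $T$ denotes either $\CC$ or the dual numbers $\CC[\eps]$; in the first case we put $\eps=0$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Hilbert scheme of points.}
For a finite subscheme $W\subset X$, put
\[
 A_W=H^0(\Ocal_W),\qquad G_W=A_W^\times,\qquad N_W=H^0(\Lcal|_W)^\vee .
\]
The $A_W$-submodules of $N_W$ are the subspaces $N_Y$ with $Y\subset W$.
The group $G_W$ is commutative, connected and dense in $A_W$, so these are also the $G_W$-stable subspaces.
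Let $N$ be the union of all the $N_W$.
Let $\pi:N\to V$ be dual to the restriction of sections, and write $\pi$ also for its exterior powers.
Then $\Lcal$ is $q$-very ample if and only if $\pi$ is injective on each $N_Y$ of dimension at most $q+1$.

By duality, $W^{[d]}$ is the closed subscheme of $\Gr(d,N_W)$ parametrizing $A_W$-stable subspaces.
The Grothendieck--Pl\"ucker map on it is induced by $\pi$.
For $a\in A_W$, let $D_a$ be the derivation of $\ext^\bullet N_W$ extending $a$.
Let $R$ be a commutative $\CC$-algebra, let $U\subset N_W\otimes R$ be a free direct summand of rank $d$, and let $u$ generate $\ext^dU$.
We call $u$ a \emph{Pl\"ucker vector}.
The image of $D_au$ in $\ext^{d-1}U\otimes((N_W\otimes R)/U)$ corresponds to the map $U\to (N_W\otimes R)/U$ induced by $a$. Hence
\begin{equation}\label{eq:eigen}
 aU\subset U\iff D_au\in Ru,\qquad\text{and in that case }D_au=\tr(a|_U)\,u.
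\end{equation}

Let $R$ be a finite algebra.
A morphism $\eta:\Spec R\to X^{[d]}$ factors through $W^{[d]}$ for all large $W$, so it has a Pl\"ucker vector $u_\eta\in\ext^dN\otimes R$.
Define
\[
 \Lambda_\eta=\{\lambda(u_\eta):\lambda\in R^\vee\}\subset\ext^dN .
\]
This space is $G_W$-stable, because $gu_\eta=\det(g|_U)u_\eta$.
For a finite subscheme $\xi\subset X^{[d]}$ we have $\langle\xi\rangle=\Pbf(\pi\Lambda_\xi)$.

If $\xi=\Spec R$ has length $2$ and $Y\subset W$ are the subschemes attached to it in the introduction, then $N_Y$ is the largest and $N_W$ the smallest subspace of $N$ with
$N_Y\otimes R\subset U\subset N_W\otimes R$.

\subsection{The Hilbert--Chow morphism.}
Choose an affine open set $\Spec A\subset X$ containing $W$.
Then $S=(A^{\otimes d})^{\mathfrak S_d}$ is the coordinate ring of an open subset of $X^{(d)}$, and it acts on $\ext^dN_W$.
It is spanned by the tensors $a^{\otimes d}$, so by Newton's identities it is generated by the elements
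\[
 a\otimes1\otimes\cdots\otimes1+\cdots+1\otimes\cdots\otimes1\otimes a .
\]
Such an element acts as $D_a$. Its pullback under $\rho$, which is the norm map of \cite[\S6.3]{Del}, is the trace of $a$.
Thus \eqref{eq:eigen} gives
\begin{equation}\label{eq:chow}
 s\cdot u_\eta=(\rho\eta)^*(s)\,u_\eta\qquad(s\in S).
\end{equation}
In particular $R^\vee\to\Lambda_\eta$ is $S$-linear.
Also, every $G_W$-stable subspace of $\ext^dN_W$ is stable under the $D_a$, and is therefore an $S$-submodule.
When several finite schemes occur in an argument, we take $W$ and $\Spec A$ large enough for all of them.

\begin{lem}\label{lem:horizontal}
Let $\xi=\Spec R\subset X^{[d]}$ be horizontal.
\begin{enumerate}
 \item The map $R^\vee\to\Lambda_\xi$ is bijective, and the $S$-submodules of $\Lambda_\xi$ are the spaces $\Lambda_{\xi'}$ with $\xi'\subset\xi$.
 \item If $R'$ is a finite algebra and $\eta:\Spec R'\to X^{[d]}$ satisfies $\Lambda_\eta\subset\Lambda_\xi$, then $\eta$ factors through $\xi$.
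\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $S\to R$ is surjective, the $S$-submodules of $R^\vee$ are the duals of the quotient rings of $R$.
A nonzero kernel would therefore contain evaluation at a point of $\xi$.
But $u_\xi$ vanishes at no point.

(2) By (1), $u_\eta=(1\otimes h)(u_\xi)$ for a unique linear map $h:R\to R'$.
Uniqueness and \eqref{eq:chow} show that $h$ is $S$-linear, so $h(R)\subset h(1)R'$.
As $u_\eta$ vanishes at no point, $h(1)$ is a unit, and we may rescale $u_\eta$ so that $h(1)=1$.
Then $h$ is a ring homomorphism, and $\eta$ is the composition of $\Spec h$ with the inclusion of $\xi$.
\end{proof}

\subsection{Secant lines to the Grassmannian.}
For $T=\CC$, the next lemma is essentially contained in \cite{GS}.
We need it over the dual numbers too.
The proof of (3) uses the center of a form, a device that goes back to Harrison \cite{Har}.

\begin{lem}\label{lem:grass}
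Let $E$ be a finite dimensional vector space, and let $\omega\in\ext^dE$ be nonzero and not decomposable.
Put $E_0=\{e\in E:e\wedge\omega=0\}$, and let $E_1$ be the smallest subspace with $\omega\in\ext^dE_1$.
Let $\Spec R\subset\Gr(d,E)\times\Spec T$ be flat of degree $2$ over $T$, with subbundle $U\subset E\otimes R$ and Pl\"ucker vector $u$.
Suppose that $\lambda(u)=\omega\otimes1$ for some $\lambda\in\Hom_T(R,T)$.
\begin{enumerate}
 \item The $R$-module $\Hom_T(R,T)$ is freely generated by $\lambda$.
 \item We have $\dim E_0=d-r$ and $\dim E_1=d+r$ for some $r\geq2$. Moreover, $E_0$ is the largest and $E_1$ the smallest subspace with $E_0\otimes R\subset U\subset E_1\otimes R$.
 \item If $r\geq3$, then $\Spec R=\xi_\omega\times\Spec T$ for a subscheme $\xi_\omega\subset\Gr(d,E)$ depending only on $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\lambda$ did not generate modulo $\eps$, it would reduce to a multiple of evaluation at a point, and $\omega$ would be zero or decomposable.
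So $\lambda$ generates by Nakayama's lemma, and it does so freely by comparing lengths.

(2) Write $R=T\oplus Tx$.
A general linear map $E\to\CC^d$, with kernel $E'$, maps $U$ isomorphically onto $R^d$.
Lifting the standard basis gives a basis $u_i=e_i+xb_i$ of $U$, where $b_i\in E'\otimes T$ and the $e_i\in E\otimes T$ form a basis of a complement to $E'\otimes T$.
After a constant change of basis, $b_1,\dots,b_r$ are independent modulo $\eps$ and the other $b_i$ vanish modulo $\eps$.
Here $r\geq2$, since $\omega$ is not decomposable.

Consider the restriction map $f:E^\vee\otimes T\to U^\vee=R^d$.
Modulo $\eps$, its image is $(R/\eps R)^r\oplus\CC^{d-r}$.
Since $r\geq2$, the products $f(\alpha_1)\wedge\dots\wedge f(\alpha_{d-1})$ span $\ext^{d-1}_RU^\vee$ modulo $\eps$, and hence over $T$.
Equivalently, the contractions of $u$ by $d-1$ elements of $E^\vee$ span $U$ over $T$.
The same contractions of $\omega$ span $E_1$, so $E_1\otimes T=\lambda(U)$.
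By (1), $\lambda(U)$ is the $T$-span of all the $e_i$ and $b_i$.
Hence $U\subset E_1\otimes R$, and $e_1,\dots,e_d,b_1,\dots,b_r$ is a $T$-basis of $E_1\otimes T$.

For $i>r$, the vector $b_i$ is now a $T$-combination of $b_1,\dots,b_r$.
Changing the basis over $T$, we may assume that $b_i=0$.
Then $e_i\in U$ and $e_i\in E_0\otimes T$ for $i>r$.
According as $R/\eps R$ is reduced or not, there is a basis $y_1,\dots,y_{d-r},v_1,\dots,v_r,w_1,\dots,w_r$ of $E_1$ in which $\omega$ is the product of $y_1\wedge\dots\wedge y_{d-r}$ with
\[
 v_1\wedge\dots\wedge v_r+w_1\wedge\dots\wedge w_r
 \quad\text{or}\quad
 \sum_{i=1}^r v_1\wedge\dots\wedge v_{i-1}\wedge w_i\wedge v_{i+1}\wedge\dots\wedge v_r .
\]
For $r\geq2$, neither form is killed by wedging with a nonzero vector.
So $\dim E_0=d-r$, and $e_{r+1},\dots,e_d$ is a basis of $E_0\otimes T$. This gives $E_0\otimes R\subset U$.
The maximality of $E_0$ and the minimality of $E_1$ follow from $\lambda(u)=\omega\otimes 1$.

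(3) Put $M=E_1/E_0$, and let $\bar\omega\in\ext^rM$ be the form induced by $\omega$.
By the proof of (2), $f$ induces a $T$-linear isomorphism
\[
 M^\vee\otimes T\simeq(U/(E_0\otimes R))^\vee\simeq R^r .
\]
It makes $M^\vee\otimes T$ an $R$-module, and identifies $\bar\omega$ with $\lambda\circ\det$ up to a unit of $T$.
Let $\Zcal\subset\End(M^\vee)$ consist of those $g$ for which $\bar\omega(\alpha_1,\dots,g\alpha_i,\dots,\alpha_r)$ is always independent of $i$.
These are linear conditions, so $\Zcal\otimes T$ is described in the same way, and $R\subset\Zcal\otimes T$.
For $g\in\Zcal\otimes T$ and $c\in R$, we have
\begin{align*}
 \bar\omega(gc\alpha_1,\alpha_2,\alpha_3,\dots)&=\bar\omega(c\alpha_1,g\alpha_2,\alpha_3,\dots)=\bar\omega(\alpha_1,g\alpha_2,c\alpha_3,\dots)\\
 &=\bar\omega(g\alpha_1,\alpha_2,c\alpha_3,\dots)=\bar\omega(cg\alpha_1,\alpha_2,\alpha_3,\dots).
\end{align*}
No nonzero covector contracts $\bar\omega$ to zero, so $g$ is $R$-linear.
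By (1), $\det(\alpha_1,\dots,g\alpha_i,\dots,\alpha_r)$ is then independent of $i$, which forces $g$ to be a scalar matrix.
Thus $R=\Zcal\otimes T$.
The quotient $M^\vee\otimes R\to(U/(E_0\otimes R))^\vee$ defining our family is therefore the base change of the multiplication map $M^\vee\otimes\Zcal\to M^\vee$, which depends only on $\omega$.
\end{proof}

\section{Linear relations on the Hilbert scheme of points}\label{sec:relations}

We first show that the positivity assumptions cannot be weakened, by extending \cite[Example~3.2]{YS}.

\begin{exa}\label{exa:sharp}
Let $m\geq3$, $X=\PP^n$ and $\Lcal=\Ocal(d+m-3)$, which is $(d+m-3)$-very ample.
Take distinct collinear points $p_1,\dots,p_m,q_1,\dots,q_{d-1}$.
They are represented by vectors $v_i,w_j\in V$ whose only relation is $\sum v_i+\sum w_j=0$.
Put $w=w_1\wedge\dots\wedge w_{d-1}$.
The subschemes $\{p_i,q_1,\dots,q_{d-1}\}$ form a horizontal set of $m$ points $[v_i\wedge w]$, and $\sum v_i\wedge w=0$.
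So the conclusion of Theorem~\ref{thm:relations} fails.

For $m=2k$, the point $P=[(v_1+\dots+v_k)\wedge w]$ violates Theorem~\ref{thm:higher}(1).
For $k=2$ it lies outside $X^{[d]}$, since $(d+1)$-very ampleness implies that the span of $p_1,p_2,q_1,\dots,q_{d-1}$ meets $X$ in just these reduced points.
So it also violates Theorems~\ref{thm:smooth} and~\ref{thm:fibers}.
\end{exa}

\subsection{Complexity of alternating tensors.}
Let $E$ be a finite dimensional vector space, and let $d\geq1$ and $m\geq0$.
A \emph{datum of size $m$} consists of a finite algebra $R$, an $R$-module $J$ with $\dim J\leq m$, and elements
\[
 u_1\in E\otimes J,\qquad u_2,\dots,u_d\in E\otimes R .
\]
It defines $u=u_1\wedge\dots\wedge u_d\in\ext^dE\otimes J$.
We allow a module in the first factor so that the size can be lowered by exactly one in Lemma~\ref{lem:subst}.

\begin{defn}
For $q\geq1$, let $\Ccal_m^q(\ext^dE)\subset(\ext^dE)^q$ be the Zariski closure of the set of tuples $(\lambda_1(u),\dots,\lambda_q(u))$, taken over all data of size $m$ and all $\lambda_i\in J^\vee$.
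The \emph{complexity} $c(\Lambda)$ of a subspace $\Lambda\subset\ext^dE$ is the least $m$ such that $\Lambda^q\subset\Ccal^q_m(\ext^dE)$ for all $q$.
\end{defn}

The tuples arising from data are preserved by taking linear combinations of their entries.
So it is enough to test one tuple that spans $\Lambda$.
We will use the following properties.
\begin{itemize}
 \item We have $\dim\Lambda\leq c(\Lambda)$, and the condition $c(\Lambda)\leq m$ is closed in the Grassmannian of subspaces of $\ext^dE$.
 \item Complexity does not increase on passing to a subspace, or to the image under a linear map $E\to E'$. In particular it is unchanged if $E$ is enlarged.
 \item We have $c(\Lambda+\Lambda')\leq c(\Lambda)+c(\Lambda')$, by using the algebra $R\times R'$ and the module $J\oplus J'$.
 \item We have $c(\Lambda_\eta)\leq\dim R$ for $\eta:\Spec R\to X^{[d]}$, by taking $J=R$.
\end{itemize}

\begin{lem}\label{lem:contract}
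If $d\geq2$ and $\alpha\in E^\vee$, then the contraction $\iota_\alpha\Lambda\subset\ext^{d-1}E$ satisfies $c(\iota_\alpha\Lambda)\leq c(\Lambda)$.
\end{lem}

\begin{proof}
By continuity, it suffices to show that $(\lambda_i(\iota_\alpha u))_i\in\Ccal^q_m(\ext^{d-1}E)$ for every datum of size $m$.
We may assume that $\alpha(e)=1$ for some $e\in E$.
The element $\alpha(u_d+te)=\alpha(u_d)+t$ is a unit of $R$ for all but finitely many $t\in\CC$.
Since $\Ccal^q_m$ is closed, we may therefore assume that $\alpha(u_d)$ is a unit.
For $i<d$, put
\[
 u_i'=u_i-\alpha(u_i)\alpha(u_d)^{-1}u_d .
\]
Then $u_1'\in E\otimes J$, $\alpha(u_i')=0$ and $u=u_1'\wedge\dots\wedge u_{d-1}'\wedge u_d$.
Hence $\iota_\alpha u=\pm\alpha(u_d)\,u_1'\wedge\dots\wedge u'_{d-1}$, which comes from a datum of size $m$.
\end{proof}

\begin{lem}\label{lem:subst}
Suppose that $E\neq0$, $m\geq1$ and $c(\Lambda)\leq m$.
The lines $\ell\subset E$ for which the image of $\Lambda$ in $\ext^d(E/\ell)$ has complexity at most $m-1$ form a nonempty closed subset of $\Pbf(E)$.
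\end{lem}

\begin{proof}
Consider the set
\[
 \{(\theta,\ell)\in(\ext^dE)^q\times\Pbf(E):\ \theta\bmod\ell\in\Ccal^q_{m-1}(\ext^d(E/\ell))\}.
\]
It is closed, as one sees by locally trivializing the universal quotient bundle.
So its projection to $(\ext^dE)^q$ is closed, and it suffices to show that this projection contains every tuple arising from a datum of size $m$.
This is clear if $J=0$.
Otherwise choose a submodule $J'\subset J$ of codimension one.
The image of $u_1$ in $E\otimes J/J'\simeq E$ lies in some line $\ell$.
Modulo $\ell$ we have $u_1\in(E/\ell)\otimes J'$, which gives a datum of size $m-1$.
\end{proof}

\begin{thm}\label{thm:key}
Let $G$ be a connected solvable linear algebraic group, and let $E$ be a finite dimensional $G$-module.
Let $\pi:E\to V$ be a linear map of vector spaces that is injective on every $G$-submodule of dimension at most $d+m-1$.
Then $\ext^d\pi$ is injective on every $G$-stable subspace $\Lambda\subset\ext^dE$ with $c(\Lambda)\leq m$.
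\end{thm}

\begin{proof}
We use induction on $d+m$.
If $m=0$ or $E=0$, then $\Lambda=0$.
If $d=1$, then $\Lambda$ is a submodule of $E$ of dimension at most $m$, and the hypothesis applies.

Let $d\geq2$, $m\geq1$ and $E\neq0$.
The closed set in Lemma~\ref{lem:subst} is $G$-stable.
By the Borel fixed point theorem it contains a $G$-stable line $\ell=\CC e$.
Then $\pi(e)\neq0$, and the induced map $\bar\pi:E/\ell\to V/\pi(\ell)$ is injective on every submodule of dimension at most $d+m-2$.
The exact sequence
\[
 0\to\ell\otimes\ext^{d-1}(E/\ell)\to\ext^dE\to\ext^d(E/\ell)\to0
\]
maps to the corresponding sequence for $\pi(\ell)\subset V$.
It restricts to an exact sequence
\[
 0\to\ell\otimes\Lambda'\to\Lambda\to\Lambda''\to0,
\]
where $\Lambda'$ and $\Lambda''$ are $G$-stable.
By the choice of $\ell$, we have $c(\Lambda'')\leq m-1$.
Choose $\alpha\in E^\vee$ with $\alpha(e)=1$.
Since $\iota_\alpha(e\wedge\theta)\equiv\theta$ modulo $\ell$, the space $\Lambda'$ lies in the image of $\iota_\alpha\Lambda$.
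So $c(\Lambda')\leq m$ by Lemma~\ref{lem:contract}.
By the cases $(d-1,m)$ and $(d,m-1)$, the exterior powers of $\bar\pi$ are injective on $\Lambda'$ and $\Lambda''$.
Hence $\ext^d\pi$ is injective on $\Lambda$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:relations}.}
Let $\Omega_m\subset\ext^dN$ be the union, over all finite $W\subset X$, of the $G_W$-stable subspaces of $\ext^dN_W$ of complexity at most $m$.
It is a cone, and $\Omega_m+\Omega_{m'}\subset\Omega_{m+m'}$.
It contains $\Lambda_\eta$ whenever the source of $\eta$ has length at most $m$.

\begin{cor}\label{cor:lift}
If $\Lcal$ is $(d+m-2)$-very ample, then $\pi$ kills no nonzero element of $\Omega_m$.
If $\Lcal$ is $(d+2k-2)$-very ample, then $\pi$ is injective on $\Omega_k$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:key} to $G_W$ and $N_W$.
For the second statement, note that the difference of two elements of $\Omega_k$ lies in $\Omega_{2k}$.
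\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
By Corollary~\ref{cor:lift}, $\dim\langle\xi\rangle=\dim\Lambda_\xi-1$.
This number does not depend on $\Lcal$, because $\Lcal$ is trivial on every finite subscheme of $X$.
If $\xi$ is horizontal, it is $m-1$ by Lemma~\ref{lem:horizontal}(1).
\end{proof}

Limits of spans lift to $\ext^dN$ as well.

\begin{lem}\label{lem:limit}
Let $k\geq2$, and let $\Lcal$ be $(d+k-2)$-very ample.
Let $(\xi_t)_{t\in C}$ be a flat family of length $k$ subschemes of $X^{[d]}$ over a smooth curve, and let $0\in C$.
Then there are a finite subscheme $W\subset X$ and a $G_W$-stable subspace $\Lambda_0\subset\ext^dN_W$ with $c(\Lambda_0)\leq k$ such that
$\lim_{t\to0}\langle\xi_t\rangle=\Pbf(\pi\Lambda_0)$.
\end{lem}

\begin{proof}
Pull back the universal subscheme of $X\times X^{[d]}$ to the total space of the family.
The result is finite and flat over $C$.
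Its scheme-theoretic image $\Wcal\subset X\times C$ is finite over $C$ and has torsion-free structure sheaf, so it is flat too.
Hence the spaces $N_{\Wcal_t}$ form a vector bundle, which we trivialize near $0$.

On a punctured neighborhood of $0$, the spaces $\Lambda_{\xi_t}\subset\ext^dN_{\Wcal_t}$ form a subbundle.
It extends over $0$; let $\Lambda_0$ be its fiber there, and put $W=\Wcal_0$.
Then $c(\Lambda_0)\leq k$, since this is a closed condition.
Every element of $G_W$ extends to a unit on $\Wcal$ over a neighborhood of $0$, so $\Lambda_0$ is $G_W$-stable.
By Corollary~\ref{cor:lift}, $\pi$ is injective on $\Lambda_0$.
Therefore $\pi\Lambda_0$ is the limit of the spaces $\pi\Lambda_{\xi_t}$.
\end{proof}

\section{Identifiability of the Hilbert scheme of points}\label{sec:ident}

In this section $k\geq2$, and $\Lcal$ is $(d+2k-2)$-very ample.

\subsection{The secant bundle.}
Over the open subscheme of $\Hilb^k(X^{[d]})$ on which $\dim\langle\xi\rangle=k-1$, the spans form a $\PP^{k-1}$-bundle $B_k$, the \emph{secant bundle}.
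Let $\beta:B_k\to\PP$ be the projection, and let $F_P$ be its scheme-theoretic fiber over $P$.
For $k=2$, the base is the whole Hilbert scheme and $F_P$ is the scheme in Theorem~\ref{thm:fibers}.

\begin{lem}\label{lem:Tpoints}
Let $P=[\pi\omega]$ with $\omega\in\Omega_k$.
Let $\Spec R\subset X^{[d]}\times\Spec T$ be a $T$-point of $F_P$, with Pl\"ucker vector $u$.
Then $\lambda(u)=\omega\otimes1$ for some $\lambda\in\Hom_T(R,T)$.
\end{lem}

\begin{proof}
By the definition of $F_P$, there is a $\lambda$ with $\pi(\lambda(u))=\pi\omega\otimes1$.
Write $\lambda(u)=\omega_0+\eps\omega_1$.
Then $\omega_0\in\Omega_k$ and $\pi\omega_0=\pi\omega$, so $\omega_0=\omega$ by Corollary~\ref{cor:lift}.
If $T=\CC[\eps]$, then $\omega_1\in\Lambda_\eta$, where $\eta:\Spec R\to X^{[d]}$ is the projection.
As $\dim R=2k$, we have $\omega_1\in\Omega_{2k}$.
Since $\pi\omega_1=0$, the same corollary gives $\omega_1=0$.
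\end{proof}

\subsection{The proof of Theorem~\ref{thm:higher}(1).}

\begin{prop}\label{prop:horizontal}
Let $\xi$ and $P$ be as in Theorem~\ref{thm:higher}.
Then $\xi$ is the only subscheme of length at most $k$ whose span contains $P$, and $F_P$ is a reduced point.
\end{prop}

\begin{proof}
Write $P=[\pi\omega]$ with $\omega\in\Lambda_\xi$.
By Lemma~\ref{lem:horizontal}(1) and the assumption on $P$,
\begin{equation}\label{eq:cyclic}
 S\omega=\Lambda_\xi,\qquad\dim\Lambda_\xi=k .
\end{equation}
Suppose that $P\in\langle\xi'\rangle$, where $\xi'$ has length at most $k$.
Corollary~\ref{cor:lift} gives $\omega\in\Lambda_{\xi'}$, so $\Lambda_\xi\subset\Lambda_{\xi'}$.
Comparing dimensions shows that $\Lambda_{\xi'}=\Lambda_\xi$ and that $\xi'$ has length $k$.
Thus $\xi'=\xi$ by Lemma~\ref{lem:horizontal}(2).
By Theorem~\ref{thm:relations}, $\xi$ is indeed a point of $F_P$.

Now let $T=\CC[\eps]$, and take $R$, $u$, $\lambda$ and $\eta$ as in Lemma~\ref{lem:Tpoints} and its proof.
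By \eqref{eq:cyclic} and Nakayama's lemma, $\lambda$ generates $\Hom_T(R,T)$ over $S\otimes T$.
So $\lambda'(u)\in\Lambda_\xi\otimes T$ for every $\lambda'\in\Hom_T(R,T)$.
Every $\CC$-linear form on $R$ is the $\eps$-coefficient of such a $\lambda'$, and hence $\Lambda_\eta\subset\Lambda_\xi$.
By Lemma~\ref{lem:horizontal}(2), $\Spec R\subset\xi\times\Spec T$, and equality holds by length.
So the tangent space of $F_P$ is zero.
\end{proof}

For a subscheme that is not horizontal, uniqueness can fail only inside the fibers of $\rho$.
Write $\xi_\gamma$ for the part of $\xi$ supported over a cycle $\gamma\in X^{(d)}$.

\begin{prop}\label{prop:split}
Let $\xi,\xi'\subset X^{[d]}$ have length at most $k$.
Suppose that $\sum_\gamma v_\gamma=\sum_\gamma v'_\gamma$, where $v_\gamma$ and $v'_\gamma$ lie in the affine cones over $\langle\xi_\gamma\rangle$ and $\langle\xi'_\gamma\rangle$.
Then $v_\gamma=v_\gamma'$ for every $\gamma$.
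\end{prop}

\begin{proof}
Lift the vectors to $\omega_\gamma\in\Lambda_{\xi_\gamma}$ and $\omega'_\gamma\in\Lambda_{\xi'_\gamma}$.
By Corollary~\ref{cor:lift}, $\sum\omega_\gamma=\sum\omega'_\gamma$.
By \eqref{eq:chow}, $\omega_\gamma$ and $\omega_\gamma'$ are killed by a power of the maximal ideal of $\gamma$ in $S$.
So both are the component at $\gamma$ of the same element of a finite length $S$-module.
\end{proof}

Consequently, if $v=\sum v_\gamma$ comes from a shortest expression of $v$ by at most $k$ points of $X^{[d]}$, then all shortest expressions are obtained by choosing, for each $\gamma$, a shortest expression of $v_\gamma$ by points of $\rho^{-1}(\gamma)$.

\subsection{The proof of Theorem~\ref{thm:fibers}.}
We now take $k=2$.
The vertical case needs the following computation.

\begin{lem}\label{lem:matrices}
Let $\dim M=4$, and let $\Acal\subset\End(M)$ be a commutative unital subalgebra of dimension $\delta$.
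Let $\chi:\Acal\to\CC$ be linear, and suppose that
\[
 K=\{\theta\in\ext^2M: D_a\theta=\chi(a)\theta\text{ for all }a\in\Acal\}
\]
contains a nondegenerate element $\bar\omega$. Then one of the following holds:
\begin{enumerate}
 \item[(a)] $\Acal\simeq\CC\times\CC$, and the two corresponding summands of $M$ have dimension $2$;
 \item[(b)] $\Acal$ is local with maximal ideal $\nfr$, and there is a $2$-dimensional subspace $M'\subset M$ with $\nfr M\subset M'$ and $\nfr M'=0$.
\end{enumerate}
Moreover $\delta\leq4$. We have $\dim K=6$ if $\delta=1$, and $\dim K=6-\delta$ otherwise.
\end{lem}

\begin{proof}
View $\theta\in\ext^2M$ as a skew map $M^\vee\to M$, so that $D_a\theta=a\theta+\theta a^t$.
Let $a^*=\bar\omega a^t\bar\omega^{-1}$ be the adjoint for the symplectic form $\bar\omega^{-1}$ on $M$.
The condition $\bar\omega\in K$ says that
\[
 a+a^*=\chi(a)\cdot1\qquad(a\in\Acal).
\]
Taking traces gives $\chi(a)=\frac12\tr a$, so $a^*=-a$ for nilpotent $a\in\Acal$.
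The map $\theta\mapsto h=\theta\bar\omega^{-1}$ identifies $\ext^2M$ with the self-adjoint endomorphisms, and takes $D_a\theta-\chi(a)\theta$ to $ah-ha$.
So $K$ is the space of self-adjoint endomorphisms commuting with $\Acal$.

\emph{Case 1.} Suppose that $\Acal$ has an idempotent $p\neq0,1$.
Then $p^*=\chi(p)-p$ is idempotent, which forces $\chi(p)=1$.
So $p^*=1-p$ and $p$ has rank $2$.
As this holds for every such $p$, the algebra $\Acal$ has exactly two local factors.
If $a\in\Acal$ is nilpotent, then $pa=-(pa)^*=(1-p)a$, so $a=0$.
This gives (a) and $\delta=2$.
An element of $K$ is determined by its restriction to $pM$, which is arbitrary. Thus $\dim K=4$.

\emph{Case 2.} Suppose that $\Acal$ is local.
For $a,b\in\nfr$ we have $-ab=(ab)^*=ba=ab$, so $\nfr^2=0$.
Thus $\nfr M$ is isotropic, and lies in a Lagrangian subspace $M'$.
Since $\nfr$ kills $(\nfr M)^\perp\supset M'$, we get (b).
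Take a symplectic basis starting with a basis of $M'$.
Elements of $\nfr$ and self-adjoint endomorphisms then have the forms
\[
 \begin{pmatrix}0&B\\0&0\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}H&C_1\\C_2&H^t\end{pmatrix},
\]
with $B$ symmetric, $C_1$ and $C_2$ skew, and $H$ arbitrary.
Hence $\delta-1=\dim\nfr\leq3$.
If $\nfr=0$, then $\dim K=6$.
For $B\neq0$, the two matrices commute if and only if $C_2=0$ and $HB$ is symmetric.
The linear form $H\mapsto(HB)_{12}-(HB)_{21}$ is nonzero for every $B\neq0$, so $\nfr$ imposes $\delta-1$ independent conditions on $H$.
Therefore $\dim K=1+4-(\delta-1)=6-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
If $\xi$ is horizontal, apply Proposition~\ref{prop:horizontal}.

Let $\xi$ be vertical of rank $r$, with associated subschemes $Y\subset W$.
Write $P=[\pi\omega]$ with $\omega\in\Lambda_\xi$.
The trace of any $a\in A_W$ is a constant $\tau(a)$ on $\xi$, so $D_a\omega=\tau(a)\omega$.
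If $\omega$ were decomposable, it would define a submodule by \eqref{eq:eigen}, and $P$ would lie in $X^{[d]}$.
So $\omega$ is not decomposable.
By Lemma~\ref{lem:Tpoints}, we may apply Lemma~\ref{lem:grass} to every $T$-point of $F_P$, with $E=N_{W'}$ for a large $W'\supset W$.
Applying it to $\xi$ itself shows that $E_0=N_Y$, $E_1=N_W$ and $r\geq2$.
If $r\geq3$, then Lemma~\ref{lem:grass}(3) shows that $F_P$ is a reduced point.

Suppose that $r=2$.
The module $M=N_W/N_Y$ has dimension $4$ and is dual to $\Ical_Y/\Ical_W$.
So the image $\Acal$ of $A_W$ in $\End(M)$ has dimension $\delta(\xi)$.
Let $y$ generate $\ext^{d-2}N_Y$, and write $\omega=y\wedge\bar\omega$ with $\bar\omega\in\ext^2M$ nondegenerate.
Then $D_a\bar\omega=\chi(a)\bar\omega$, where $\chi(a)=\tau(a)-\tr(a|_{N_Y})$.
Define $K$ as in Lemma~\ref{lem:matrices}.
As $\pi$ is injective on $N_W$, the map $\theta\mapsto\pi(y\wedge\theta)$ embeds $\Pbf(K)$ linearly in $\PP$.
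The scheme
\[
 Q=\Gr(2,M)\cap\Pbf(K)
\]
is a quadric hypersurface in $\Pbf(K)$ not containing $P$.
By \eqref{eq:eigen}, it is a closed subscheme of $X^{[d]}$.
Intersecting $Q$ with the lines through $P$ gives a closed embedding
\[
 j:\Pbf(K/\CC\bar\omega)\hookrightarrow F_P .
\]

We claim that every $T$-point $\Spec R$ of $F_P$ comes from $j$.
Take $u$ and $\lambda$ as in Lemma~\ref{lem:Tpoints}, and let $U$ be the corresponding subbundle.
By Lemma~\ref{lem:grass}(2), $\Spec R\subset\Gr(2,M)\times\Spec T$.
For $a\in A_W$, put $c=\tr(a|_U)-\tau(a)\in R$. Then
\[
 (c\lambda)(u)=(D_a-\tau(a))\,\omega\otimes1=0 .
\]
The map $\lambda'\mapsto\lambda'(u)$ on $\Hom_T(R,T)$ is a map of free $T$-modules that is injective modulo $\eps$, so it is injective.
Thus $c\lambda=0$, and $c=0$ by Lemma~\ref{lem:grass}(1).
Hence $\Spec R\subset Q\times\Spec T$.
By length, $\Spec R$ is the intersection of $Q\times\Spec T$ with the line that it spans, and this line passes through $P$.
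This proves the claim.

So $j$ is bijective on points and on tangent spaces.
Since its source is smooth, $F_P$ is smooth and $j$ is an isomorphism.
Thus $F_P\simeq\PP^{\dim K-2}$, and Lemma~\ref{lem:matrices} completes the proof.
\end{proof}

\begin{exa}
The three positive dimensional fibers occur on every smooth surface.
Let $p\neq q$ be points, and let $x,y$ be local coordinates at $p$.
\[
\begin{array}{c|c|c|c|c}
 d&\Ical_Y&\Ical_W&Q&F_P\\ \hline
 3&\mfr_p&(xy)+\mfr_p^3&\text{two lines}&\PP^1\\
 4&\mfr_p\mfr_q&\mfr_p^2\mfr_q^2&\PP^1\times\PP^1&\PP^2\\
 8&\mfr_p^3&\mfr_p^4&\Gr(2,4)&\PP^4
\end{array}
\]
The first row accounts for \cite[Example~3.10]{YS}.
\end{exa}

\section{Application to singular loci}\label{sec:appl}

We use the following standard consequence of Nakayama's lemma.
\begin{itemize}
 \item[$(*)$] If a proper surjective morphism onto a reduced scheme has a single reduced point as its fiber over $P$, then it is an isomorphism over a neighborhood of $P$.
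\end{itemize}

\subsection{The proof of Theorem~\ref{thm:smooth}.}

\begin{lem}\label{lem:small}
Let $X$ be smooth of dimension $n$, and let $\xi\subset X^{[d]}$ be a vertical length $2$ subscheme of rank $2$.
Then $n\geq2$ and $d\geq3$.
If $n=2$ or $d=3$, then $\delta(\xi)\leq3$.
If $d=3$, then $\rho(\xi)=3p$ for some $p\in X$.
\end{lem}

\begin{proof}
For $n=1$ the map $\rho$ is an isomorphism, so $n\geq2$.
A length $2$ subscheme of a line in the Grassmannian has rank $1$.
So a general element of $\Lambda_\xi$ is not decomposable, and Lemma~\ref{lem:matrices} applies to $M=N_W/N_Y$ as above.

In both cases (a) and (b), the socle of $M$ has dimension at least $2$ at every point of its support.
So $M^\vee\simeq\Ical_Y/\Ical_W$ needs at least two generators at each such point.
Away from $Y$ this module is locally cyclic, so it is supported on $Y$.
In particular $Y\neq\varnothing$, that is, $d\geq3$.

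If $\delta(\xi)=4$, then we are in case (b) with $\dim\nfr/\nfr^2=3$.
Since $\Acal$ is a quotient of a local ring of $X$, this forces $n\geq3$.

If $d=3$, then $Y$ is a reduced point $p$, and $W$ is supported at $p$.
So $\rho(\xi)=3p$, and $M^\vee$ is isomorphic to the maximal ideal of the length $5$ algebra $A_W$.
The annihilator of this ideal is the socle of $A_W$, which is also the socle of the ideal.
Its dimension is $\dim M/\nfr M\geq2$, and hence $\delta(\xi)\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Under our assumptions $X^{[d]}$ is smooth and irreducible of dimension $nd$ (see \cite{Lehn}).
So $B_2$ is a smooth projective variety of dimension $2nd+1$, and $\beta$ maps it onto $\Sigma=\Sec(X^{[d]})$.
Points of $X^{[d]}$ are not identifiable.
Theorem~\ref{thm:fibers} and Lemma~\ref{lem:small} now give the description of the non-identifiable locus, and the last two assertions of the theorem.
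It remains to find the singular points.

\emph{Case 1.} Let $P$ be identifiable.
Then $F_P$ is a reduced point by Theorem~\ref{thm:fibers}, so $\Sigma$ is smooth at $P$ by $(*)$.
Such points exist: take $P$ general on the line through two disjoint reduced subschemes.
Hence $\dim\Sigma=2nd+1$.

\emph{Case 2.} Let $P\notin X^{[d]}$ be non-identifiable, so that $\dim F_P>0$.
The map $\rho$ is an isomorphism over the reduced cycles.
So every vertical length $2$ subscheme is supported in a fixed closed subset of $X^{[d]}$ of dimension $nd-1$.
Pairs of points in this subset, and tangent directions to $X^{[d]}$ at its points, form families of dimension $2nd-2$.
Thus the pairs $(\xi,P')\in B_2$ with $\xi$ vertical have codimension at least $2$.

Suppose that $P$ has a smooth neighborhood $O\subset\Sigma\setminus X^{[d]}$.
By Theorem~\ref{thm:fibers} and $(*)$, the map $\beta^{-1}(O)\to O$ is a local isomorphism at every $(\xi,P')$ with $\xi$ horizontal.
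Its Jacobian determinant therefore has no zeros in codimension one, and so has none at all.
This contradicts $\dim F_P>0$.

\emph{Case 3.} Let $P\in X^{[d]}$.
The embedded Zariski tangent space of $\Sigma$ at $P$ contains the lines joining $P$ to the other points of $X^{[d]}$.
Since $X^{[d]}$ spans $\PP$, it suffices to show that $\dim\PP>2nd+1$.
The sections of $\Lcal$ vanishing at $d+1$ given points separate all other pairs of points, so $\dim V\geq d+n+2$.
By Vandermonde's identity,
\[
 \dim\PP\geq\binom{d+n+2}{d}-1\geq d(n+2)+\binom d2\binom{n+2}2\geq 2nd+2d .
\]
Here we used $\binom d2\geq d/2$ and $\binom{n+2}2\geq2n$.
\end{proof}

\begin{rmk}
After \cite[Question~6.1]{YS}, Yoon and Seo predict that a rank $2$ secant or tangent line to $X^{[3]}$ consists of non-identifiable points exactly when the subschemes involved are supported at a single point.
Theorem~\ref{thm:smooth} confirms this for secant lines.
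For a tangent vector $t$ one must also require $d\rho(t)=0$.
For example, on a smooth curve germ in $X$ with coordinate $x$, the deformation $x^3+\eps x=0$ has rank $2$.
The trace of $x^2$ on it is $-2\eps$, so it is horizontal, and a general point of its tangent line is identifiable.
\end{rmk}

\subsection{Higher secant varieties.}

\begin{proof}[Proof of Theorem~\ref{thm:higher}(2)]
Let $\overline B\subset\Hcal_k\times\PP$ be the reduced closure of the set of pairs $(\xi',P')$ with $\xi'$ reduced and $P'\in\langle\xi'\rangle$.
It maps properly onto $\sigma_k(X^{[d]})$.
By Theorem~\ref{thm:relations}, it agrees with the restriction of $B_k$ over a neighborhood of $\xi$ in $\Hcal_k$.

Let $(\xi',P)\in\overline B$.
Choose a smooth pointed curve mapping to $\overline B$, written $t\mapsto(\xi_t,P_t)$, with $(\xi_0,P_0)=(\xi',P)$ and $P_t\in\langle\xi_t\rangle$ for $t\neq0$.
Take $\Lambda_0$ as in Lemma~\ref{lem:limit}.
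The space $\Pbf(\pi\Lambda_0)$ contains $P$, and it contains $\xi'$ by flatness.
Write $P=[\pi\omega]$ with $\omega\in\Lambda_\xi$.
Since $\pi$ is injective on $\Omega_k$, we get $\omega\in\Lambda_0$ and $\Lambda_{\xi'}\subset\Lambda_0$.
Now $\Lambda_0$ is an $S$-module of dimension at most $k$, so $\Lambda_0=\Lambda_\xi$ by \eqref{eq:cyclic}.
Lemma~\ref{lem:horizontal}(2) gives $\xi'=\xi$.

The fiber of $\overline B$ over $P$ is therefore a subscheme of $F_P$, which is a reduced point by Proposition~\ref{prop:horizontal}.
We conclude by $(*)$.
For the last assertion, note that $\Hcal_k$ is smooth at any set of $k$ smooth points of $X^{[d]}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The fibers of $X^{[2]}\to X^{(2)}$ are points and the linearly embedded spaces $\Pbf(T_pX)$.
If two of the $k$ points lay in one fiber, the line through them would lie in $X^{[2]}$, and $P$ would be in the span of $k-1$ points.
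So the $k$ points form a horizontal subscheme, and Theorem~\ref{thm:higher} applies.
\end{proof}

\section{Open questions}\label{sec:questions}

For $k\geq3$ we have not found the whole singular locus of $\sigma_k(X^{[d]})$.
Theorem~\ref{thm:higher} does not describe the points that lie in the span of no horizontal subscheme of length at most $k$.

\begin{ques}
What is the singular locus of $\sigma_k(X^{[2]})$ for $k\geq3$, when $X$ is smooth and $\Lcal$ is $2k$-very ample?
\end{ques}

The proof of Theorem~\ref{thm:smooth} shows that the secant bundle is a small resolution of $\Sec(X^{[d]})\setminus X^{[d]}$ whose fibers are projective spaces.
This does not yet give normality.

\begin{ques}
In the setting of Theorem~\ref{thm:smooth}, is $\Sec(X^{[d]})$ normal at the non-identifiable points outside $X^{[d]}$?
\end{ques}

\end{document}
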